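\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\bf\Large A short proof of the representation formula for $L^\infty$ norms of gradient fields in periodic homogenization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Lipton and Mesha's local representation formula, cited in full below, concerns a periodic composite with smooth particles. It expresses the fine phase limit of the $L^\infty$ norm of the gradient inside each phase through the cell problem and the homogenized gradient. We give a short proof. Difference quotients taken over one period solve the original equation, so they converge locally uniformly by the De Giorgi--Nash theorem. The same theorem shows that a nearly periodic solution is nearly constant. These two facts give the upper and lower bounds together, one cell at a time. The proof does not use uniform Lipschitz estimates, convergence rates or two-scale convergence. It allows source terms in $L^q$, $q>d$, and also gives the formula for layered microstructures.
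\end{abstract}

\section{Introduction}

Weak convergence carries little information about the largest value of a field, yet it is the largest value that decides whether a composite begins to fail. For periodic media this information can be recovered from the cell problem. Let $A(y)$ be a conductivity with unit period cell $Y$, made up of $N$ phases with indicator functions $\chi^i$, and let $P(y)$ be its corrector matrix. Consider solutions of
\begin{equation}\label{pde}
\dv\left(A(nx)\nabla u_n\right)=0\quad\text{in }\Omega\subset\mathbb{R}^d
\end{equation}
that converge weakly in $H^1(\Omega)$ to the homogenized solution $u^H$. For smooth particles and $\Omega'\Subset\Omega$, Lipton and Mengesha \cite[section 4.2]{LM} proved the local representation formula
\begin{equation}\label{introformula}
\lim_{n\to\infty}\|\chi^i(nx)\nabla u_n\|_{L^\infty(\Omega')}
=\|\chi^i(y)P(y)\nabla u^H(x)\|_{L^\infty(\Omega'\times Y)}.
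\end{equation}
This is the result displayed in the introduction of their paper, and we reprove it as Theorem \ref{main}.

The proof in \cite{LM} has two separate parts. The upper bound rests on a Lipschitz estimate that is uniform in $n$. That estimate comes from the compactness method of Avellaneda and Lin \cite{AL}, extended to composites by Li and Nirenberg \cite[Theorem 1.9]{LN}. It is combined with an $L^2$ convergence rate and a Taylor expansion of $u^H$ on cubes of intermediate size. The lower bound is found by perturbing the coefficient and comparing two-scale variational problems; see also the earlier work of Lipton \cite{Lipton}. Another route to \eqref{introformula} is to estimate the error of the two-scale expansion in $W^{1,\infty}$, as Kenig, Lin and Shen \cite{KLS} and Blanc, Josien and Le Bris \cite{BJL} do for H\"older coefficients, and Ben Hassen and Bonnetier \cite{BB} do for inclusions. This gives rates, but it too depends on the uniform Lipschitz estimate.

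The work closest to ours in method is that of Armstrong, Kuusi and Smart \cite[section 3]{AKS}. They use the fact that differences of a solution along the period lattice are again solutions, a device that goes back at least to the work of Moser and Struwe \cite{MS} on Liouville theorems. They bound iterated differences with the Caccioppoli and De Giorgi--Nash inequalities, and transfer these bounds to the solution on all scales above the period. This gives a simple proof of the large-scale $C^{0,1}$ and $C^{1,1}$ estimates. Shen \cite{Shen} adapts the method to inclusions of high contrast.

We borrow the lattice differences from these papers, and the comparison with a corrector of frozen slope from \cite{AL}, \cite{LM}. Our observation is that \eqref{introformula} does not require a large-scale regularity theory: first differences and a comparison of two fixed cubes suffice. The difference quotients of $u_n$ over one period converge locally uniformly to $\nabla u^H$. So, after rescaling, $u_n$ minus the corrected linear function of slope $\nabla u^H(x_0)$ is nearly periodic around $x_0$, and a one-line inequality for oscillations shows that it is nearly constant. This determines $\nabla u_n$, up to a small error, on the whole cell containing $x_0$. The lower bound then needs no argument of its own.

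In section 2 we record the two classical estimates that we use. Neither involves $n$. The formula is proved in section 3, and section 4 adds source terms and treats layered media. For completeness, the Appendix derives the second classical estimate from the first for $C^2$ interfaces, so that in this case the entire proof rests on textbook material. Like the theorem in \cite{LM}, our results concern scalar equations.

\section{Mathematical background and estimates at a fixed scale}

Let $d\ge2$ and let $Y(x,r)$ be the closed cube with center $x$ and side $r$. We write $Y=Y(0,1)$ and $rY=Y(0,r)$. Equations and Sobolev spaces on a cube refer to its interior. Solutions are weak solutions, and $\osc_E w=\sup_E w-\inf_E w$.

The $Y$-periodic coefficient is $A=\sum_{i=1}^N\chi^iA_i$, with symmetric matrices $\lambda I\le A_i\le\Lambda I$, $\lambda>0$. We say that $A$ has \emph{$C^2$ interfaces} if near each point, in suitably rotated coordinates, it is constant on either side of a $C^2$ graph. This includes separated $C^2$ particles in a matrix, convex or not, as well as layers. More general geometries are discussed after Lemma \ref{fixed}.

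Let $\phi^j$ be the periodic $H^1_{\rm loc}$ solution of $\dv(A(\nabla\phi^j+e^j))=0$ with mean zero. The corrector matrix and the modulation functions of \cite{LM} are
\[
P(y)e^j=e^j+\nabla\phi^j(y),\qquad
\mathcal{M}^i(\nabla u^H)(x)=\|\chi^i(\cdot)P(\cdot)\nabla u^H(x)\|_{L^\infty(Y)}.
\]

The first estimate is the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}. Fix $q>d$ and bounded open sets $V'\Subset V$. If $B$ is measurable and symmetric with $\lambda I\le B\le\Lambda I$, and $v\in H^1(V)$ solves $-\dv(B\nabla v)=g+\dv F$, then
\begin{equation}\label{DGN}
\|v\|_{C^{0,\gamma}(\overline{V'})}\le C\left(\|v\|_{L^2(V)}+\|g\|_{L^q(V)}+\|F\|_{L^q(V)}\right).
\end{equation}
Here $C$ and $\gamma\in(0,1)$ depend only on $d,q,\lambda,\Lambda,V,V'$. We always use the continuous representative of a solution. By scaling, if $h\in H^1(Y(z,r))$ solves $\dv(B\nabla h)=0$, then
\begin{equation}\label{decay}
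\osc_{Y(z,\theta r)}h\le C_0\,\theta^\gamma r^{-d/2}\|h-c\|_{L^2(Y(z,r))}
\quad\text{for }0<\theta\le\tfrac12,\ c\in\mathbb{R}.
\end{equation}

The second estimate bounds the gradient on a single cell of the unscaled medium. It belongs to the classical theory of transmission problems \cite{LU} and is proved in the Appendix.

\begin{lemma}\label{fixed}
Let $A$ have $C^2$ interfaces. There is a constant $K$ such that every solution of $-\dv(A\nabla w)=g$ in a neighborhood of $3Y$, with $g\in L^q$, satisfies
\begin{equation}\label{grad}
\|\nabla w\|_{L^\infty(Y)}\le K\Big(\osc_{3Y}w+\|g\|_{L^q(3Y)}\Big).
\end{equation}
\end{lemma}

In section 3 the source terms $g$ and $F$ vanish, and the geometry enters only through \eqref{grad}. The proof therefore also covers the wider class of coefficients mentioned in \cite{LM}. Suppose that a bounded domain $D$ is divided into finitely many subdomains with $C^{1,\alpha}$ boundaries, and that the elliptic coefficient $A$ is H\"older continuous up to the boundary of each. Then $H^1(D)$ solutions of $\dv(A\nabla w)=0$ satisfy $\|\nabla w\|_{L^\infty(D')}\le C\|w\|_{L^2(D)}$ for $D'\Subset D$, even when inclusions touch; see \cite{LV} and \cite[Theorem 1.1 and Remark 1.2]{LN}. Applied to $w-w(0)$ on $3Y$, this gives \eqref{grad} with $g=0$.

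\section{Local representation formula for periodic microstructures}

Boundary conditions play no part in the proof. We assume only the weak convergence of $u_n$, which for prescribed Dirichlet or Neumann data is the basic property of the homogenized solution \cite{BLP}.

\begin{theorem}\label{main}
Let $A$ have $C^2$ interfaces or, more generally, let $A$ be any measurable symmetric periodic coefficient with $\lambda I\le A\le\Lambda I$ for which \eqref{grad} holds when $g=0$. Let $\Omega$ be a bounded domain, and let $u_n$ solve \eqref{pde} and converge weakly in $H^1(\Omega)$ to $u^H$. Then for every open set $\Omega'\Subset\Omega$ and $i=1,\dots,N$,
\begin{equation}\label{formula}
\lim_{n\to\infty}\|\chi^i(nx)\nabla u_n\|_{L^\infty(\Omega')}
=\|\mathcal{M}^i(\nabla u^H)\|_{L^\infty(\Omega')}.
\end{equation}
\end{theorem}

We need two lemmas. The first concerns the difference quotients over one period,
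\[
D^n_jv(x)=n\left(v(x+e^j/n)-v(x)\right),\qquad j=1,\dots,d.
\]

\begin{lemma}\label{differences}
The gradient $\nabla u^H$ is continuous, and $D^n_ju_n\to\partial_ju^H$ locally uniformly in $\Omega$.
\end{lemma}

\begin{proof}
Take open sets $V'\Subset V\Subset\Omega$ and $n$ large. The coefficient $A(nx)$ is unchanged by a shift of $e^j/n$, so $D^n_ju_n$ solves \eqref{pde} in $V$. Also $\|D^n_ju_n\|_{L^2(V)}\le\|\nabla u_n\|_{L^2(\Omega)}\le C$. By \eqref{DGN} and the Arzel\`a--Ascoli theorem, the sequence $D^n_ju_n$ is precompact in $C(\overline{V'})$. Its only possible limit point is $\partial_ju^H$, because for $\psi\in C_c^\infty(V')$
\[
\int\psi\,D^n_ju_n\,dx=\int u_n(x)\,n\left(\psi(x-e^j/n)-\psi(x)\right)dx
\longrightarrow-\int u^H\partial_j\psi\,dx.\qedhere
\]
\end{proof}

The second lemma says that a nearly periodic solution is nearly constant. With $C_0$ and $\gamma$ as in \eqref{decay}, fix an odd integer $R\ge3$ such that $C_0R^{-\gamma}\le1/2$.

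\begin{lemma}\label{nearly}
Let $\dv(A\nabla w)=0$ in $(R+4)Y$, and suppose that $|w(y+e^j)-w(y)|\le\delta$ for all $y\in RY$ and all $j$. Then
\[
\|\nabla w\|_{L^\infty(Y)}\le 2dRK\delta.
\]
\end{lemma}

\begin{proof}
Every point of $RY$ is reached from a point of $Y$ by at most $dR/2$ steps $\pm e^j$ that stay in $RY$. Using this, and then \eqref{decay} with $r=R$, $\theta=1/R$ and $c=w(0)$, we get
\[
\osc_{RY}w\ \le\ \osc_Yw+dR\delta\ \le\ \tfrac12\osc_{RY}w+dR\delta.
\]
Hence $\osc_{RY}w\le2dR\delta$, and \eqref{grad} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $M=\mathcal{M}^i(\nabla u^H)$. Estimate \eqref{grad} for $y_j+\phi^j$ shows that $P$ is bounded. Since $\nabla u^H$ is continuous, so is $M$, and the right side of \eqref{formula} equals $\sup_{\Omega'}M$. By Lemma \ref{differences},
\[
\delta_n:=\max_j\,\sup\left\{|D^n_ju_n(x)-\partial_ju^H(x_0)|:\ x_0\in\Omega',\ |x-x_0|\le R\sqrt d/n\right\}\longrightarrow0.
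\]

Let $n$ be so large that $(R+4)\sqrt d/n<{\rm dist}(\Omega',\partial\Omega)$. Take any $x_0\in\Omega'$ and any cell $Q=(k+Y)/n$, $k\in\mathbb{Z}^d$, that contains it. With $x=(k+y)/n$, set
\begin{equation}\label{w}
w(y)=n\,u_n(x)-\sum_{j=1}^d\left(y_j+\phi^j(y)\right)\partial_ju^H(x_0).
\end{equation}
Each term solves $\dv(A\nabla w)=0$ in $(R+4)Y$. Since the $\phi^j$ are periodic,
\[
w(y+e^j)-w(y)=D^n_ju_n(x)-\partial_ju^H(x_0),
\]
which is at most $\delta_n$ in absolute value for $y\in RY$. So Lemma \ref{nearly} gives
\begin{equation}\label{cell}
\|\nabla u_n-P(nx)\nabla u^H(x_0)\|_{L^\infty(Q)}=\|\nabla w\|_{L^\infty(Y)}\le2dRK\delta_n.
\end{equation}
As $Q$ is a full period cell, the $L^\infty(Q)$ norm of $\chi^i(nx)P(nx)\nabla u^H(x_0)$ is exactly $M(x_0)$. Therefore
\begin{equation}\label{twosided}
\left|\,\|\chi^i(nx)\nabla u_n\|_{L^\infty(Q)}-M(x_0)\right|\le2dRK\delta_n.
\end{equation}

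The cells that meet $\Omega'$ cover it, so \eqref{twosided} gives
\[
\limsup_{n\to\infty}\|\chi^i(nx)\nabla u_n\|_{L^\infty(\Omega')}\le\sup_{\Omega'}M.
\]
For a fixed $x_0\in\Omega'$ the cell $Q$ lies inside $\Omega'$ once $n$ is large, so \eqref{twosided} also gives
\[
\liminf_{n\to\infty}\|\chi^i(nx)\nabla u_n\|_{L^\infty(\Omega')}\ge M(x_0).
\]
Taking the supremum over $x_0$ proves \eqref{formula}.
\end{proof}

\section{Source terms and layered microstructures}

In \cite[section 4.1]{LM} the formula is proved for planar laminates with a source term by a separate argument, based on \cite{CKV}. The proof above covers that case with two small changes.

\begin{theorem}\label{source}
Let $A$ have $C^2$ interfaces and let $f\in L^q_{\rm loc}(\Omega)$, $q>d$. If $-\dv(A(nx)\nabla u_n)=f$ in $\Omega$ and $u_n\rightharpoonup u^H$ in $H^1(\Omega)$, then \eqref{formula} holds for every open $\Omega'\Subset\Omega$.
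\end{theorem}

\begin{proof}
After shrinking $\Omega$ we may assume that $f\in L^q(\Omega)$. The difference quotients now satisfy
\[
-\dv\left(A(nx)\nabla D^n_ju_n\right)=\dv F,\qquad F(x)=e^j\int_0^1f(x+te^j/n)\,dt.
\]
Since $\|F\|_{L^q(V)}\le\|f\|_{L^q(\Omega)}$, the proof of Lemma \ref{differences} applies as before.

The function $w$ in \eqref{w} now solves $-\dv(A\nabla w)=g$, where $g(y)=n^{-1}f((k+y)/n)$ and
\[
\|g\|_{L^q((R+4)Y)}\le\eta_n:=n^{d/q-1}\|f\|_{L^q(\Omega)}\longrightarrow0.
\]
Let $w_0\in H^1_0((R+4)Y)$ solve the same equation. The energy estimate and \eqref{DGN} give $|w_0|\le C\eta_n$ on $(R+2)Y$, and then \eqref{grad} gives $\|\nabla w_0\|_{L^\infty(Y)}\le C\eta_n$. Applying Lemma \ref{nearly} to $w-w_0$, we obtain \eqref{cell} and \eqref{twosided} with right side $C(\delta_n+\eta_n)$. The rest of the proof is unchanged.
\end{proof}

For isotropic layers $A=a(y_1)I$ we have $P={\rm diag}(a_h/a,1,\dots,1)$, where $a_h$ is the harmonic mean of $a$. In the phase where $a=a_i$, Theorem \ref{source} reads
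\[
\lim_{n\to\infty}\|\chi^i(nx)\nabla u_n\|_{L^\infty(\Omega')}
=\sup_{\Omega'}\Big(\frac{a_h^2}{a_i^2}\,(\partial_1u^H)^2+\sum_{j\ge2}(\partial_ju^H)^2\Big)^{1/2}.
\]
The case treated in \cite{LM} is $d=2$ and $f\in H^1(\Omega)$, and it is included because then $f\in L^q_{\rm loc}(\Omega)$ for every finite $q$.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma \ref{fixed} by standard means. As in \cite{CKV} and \cite{LN}, we work with the tangential derivatives and the normal flux, which do not jump across the interface. We estimate them by an iteration of Morrey--Campanato type.

Normalize so that $w(0)=0$ and $\osc_{3Y}w+\|g\|_{L^q(3Y)}\le1$. Below, constants and neighborhoods are independent of $w$ and $g$. Caccioppoli's inequality gives $\|w\|_{H^1(2Y)}\le C$. Since $Y$ is compact, it is enough to bound $\nabla w$ near each of its points.

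\medskip
\noindent\emph{Flattening.} Move the point to the origin and rotate so that $A$ is constant on either side of a $C^2$ graph $y_d=\psi(y')$ through it. The change of variables $z=(y',y_d-\psi(y'))$ has Jacobian matrix $J(z')$ of determinant one. It turns $w$ into a solution $v$ of $-\dv(B\nabla v)=g$ on a cube $Q$ centered at the origin, where $B=JAJ^T$. This coefficient is uniformly elliptic, and $\partial_kB$ is bounded for $k<d$. Put
\[
U=\left(\partial_1v,\dots,\partial_{d-1}v,\,(B\nabla v)_d\right).
\]
As $B_{dd}$ is bounded below, $|U|$ is comparable to $|\nabla v|$.

Caccioppoli's inequality for tangential difference quotients of $v$ shows, after shrinking $Q$, that for $k<d$ we have $\|U_k\|_{H^1(Q)}\le C$ and
\begin{equation}\label{tangential}
-\dv(B\nabla U_k)=\dv\left((\partial_kB)\nabla v+g\,e^k\right).
\end{equation}
For these $k$ we have $\partial_k(B\nabla v)=(\partial_kB)\nabla v+B\nabla U_k$, and the equation for $v$ reads $\partial_dU_d=-g-\sum_{k<d}\partial_k(B\nabla v)_k$. Hence $\|U\|_{H^1(Q)}\le C$ and
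\begin{equation}\label{pointwise}
|\nabla U|\le C\Big(\sum_{k<d}|\nabla U_k|+|U|+|g|\Big).
\end{equation}

\noindent\emph{Decay.} Let $Q_r=Y(z,r)\subset Q$ with $z\in\frac12Q$ and $r\le1$, and let $0<\theta\le1/4$. Let $\gamma$ be an exponent for $B$ in \eqref{decay}, decreased so that $\gamma\le1-d/q$, and put $\mu=d-2+\gamma$. H\"older's inequality gives $\int_{Q_r}g^2\le r^{d-2d/q}\le r^\mu$.

For $k<d$ let $h\in U_k+H^1_0(Q_r)$ solve $\dv(B\nabla h)=0$. The energy estimate for \eqref{tangential} gives
\[
\int_{Q_r}|\nabla(U_k-h)|^2\le C\int_{Q_r}|U|^2+Cr^\mu.
\]
Caccioppoli's inequality, \eqref{decay} and Poincar\'e's inequality give
\[
\int_{Q_{\theta r}}|\nabla h|^2\le C(\theta r)^{d-2}\Big(\osc_{Q_{2\theta r}}h\Big)^2
\le C\theta^{\mu+\gamma}\int_{Q_r}|\nabla h|^2.
\]
Combining these bounds with \eqref{pointwise} yields the first of the following inequalities. The second is Poincar\'e's inequality, after writing $U$ as its mean over $Q_r$ plus a remainder:
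\begin{align*}
\int_{Q_{\theta r}}|\nabla U|^2&\le C\theta^{\mu+\gamma}\int_{Q_r}|\nabla U|^2+C\int_{Q_r}|U|^2+Cr^\mu,\\
\int_{Q_{\theta r}}|U|^2&\le2\theta^d\int_{Q_r}|U|^2+Cr^2\int_{Q_r}|\nabla U|^2.
\end{align*}

\noindent\emph{Iteration.} Let $\rho\le1$ be less than half the side of $Q$, and set $\Phi(r)=r^{-\mu}\int_{Q_r}(\rho|\nabla U|^2+|U|^2)$. Since $\mu+\gamma\le d$, the last two inequalities give
\[
\Phi(\theta r)\le C\left(\theta^\gamma+\rho\,\theta^{-\mu}\right)\Phi(r)+C\theta^{-\mu}\qquad\text{for }r\le\rho,
\]
with $C$ independent of $\theta$ and $\rho$. Fix first $\theta$ and then $\rho$ so that the factor in front of $\Phi(r)$ is at most $1/2$. The $H^1$ bound on $U$ controls $\Phi$ on $[\theta\rho,\rho]$, so by iteration $\Phi\le C$ on $(0,\rho]$. By the Cauchy--Schwarz inequality,
\[
\int_{Y(z,r)}|\nabla U|\le Cr^{d-1+\gamma/2}\qquad\text{for all }z\in\tfrac12Q,\ r\le\rho.
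\]
By Morrey's theorem \cite[Theorem 7.19]{GT}, this growth condition bounds the $C^{0,\gamma/2}$ seminorm of $U$ near the origin. Together with the $L^2$ bound, it gives $|U|\le C$ there. Hence $|\nabla w|\le C$ near the chosen point, and the lemma is proved. \qed

\end{document}
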